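# Testing the Bardeen metric with Cygnus X-1: analytic bounds from the two ends of the disk spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal spectrum of a thin disk constrains a non-Kerr metric if that metric cannot imitate a nearly extremal Kerr black hole. I prove that, in a class containing all rotating Bardeen and Hayward black holes, extremal Kerr has the hardest spectrum by two exact measures. One is the first correction to the low-energy power law, at any inclination. The other is the temperature of the Wien tail seen along the axis. For a spectrum at least as hard as that of a Kerr black hole of spin $\tilde a\to1$, the two measures limit the Bardeen charge $|g/M|$ to $0.845(1-\tilde a)^{1/3}$ and $1.105(1-\tilde a)^{1/3}$, respectively. The exponent and both constants are sharp. For the Kerr measurement $\tilde a>0.9985$ in Cygnus X-1, nonperturbative inequalities give $a_*>0.98$ and $|g/M|<0.11$ from the first measure, and $a_*>0.97$ and $|g/M|<0.14$ from the second. The previous bounds from this source were $a_*>0.89$ and $|g/M|<0.28$.

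---

The continuum-fitting method [1] infers the spin of a black hole (BH) from the thermal spectrum of its accretion disk. As a test of the Kerr metric it suffers from a degeneracy, since a change of spin can usually absorb a deformation [2]. Bambi [3] observed that this fails near extremality. By comparing ray-traced spectra, he converted the Kerr bounds $\tilde a>0.95$ and $\tilde a>0.983$ for Cygnus X-1 [4] into the bounds $|g_*|<0.41$ and $|g_*|<0.28$ on the Bardeen charge $g_*=g/M$.

The tightest later constraint that I know of comes from the optical luminosities of eighty quasars, assumed to share one charge [5]. At 99% confidence it is $|g_*|\lesssim0.17$ or $|g_*|\lesssim0.36$, depending on the outer radius of the disk. Quasi-periodic oscillations give model-dependent limits [6], and reflection spectra have been applied to other regular metrics [7]. Meanwhile, a revised mass and distance have raised the $3\sigma$ Kerr bound for Cygnus X-1 to $\tilde a>0.9985$ [8]. A later fit gives $0.99964^{+0.00003}_{-0.00007}$ [9], although other disk models give much lower spins [10].

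This letter solves the conversion problem analytically. I set $G=c=M=1$, so that $a=a_*$ and $g=g_*$. The backgrounds are Kerr metrics with $M$ replaced by a function $m(r)$, and $\Delta=r^2-2mr+a^2$ [11]. The Bardeen and Hayward metrics have

$$m=\frac{r^3}{(r^2+g^2)^{3/2}},\qquad m=\frac{r^3}{r^3+g_H^3}.\tag{1}$$

Following Ref. [3], I compare model spectra with equal mass, accretion rate, distance, inclination and color factor. I call a BH *compatible with* $\tilde a$ if its spectrum nowhere lies below that of a Kerr BH of spin $\tilde a$. This is an exact version of the comparison made there, and only its low-energy and high-energy limits will be used.

***Calculation method —*** The disk is described by the Novikov–Thorne model [12]. Steps 1–3 express the two spectral measures through one monotone function, and steps 4–6 bound them.

**1. Circular orbits.** The equatorial line element is

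$$ds^2=-dt^2+(r^2+a^2)d\phi^2+\frac{2m}{r}(dt-a\,d\phi)^2+\frac{r^2}{\Delta}dr^2 .$$

For angular velocity $\Omega$, put $\omega=\Omega/(1-a\Omega)>0$. Retrograde disks have $a<0$. Then

$$z\equiv\frac{d\tau}{dt}=\frac{\sqrt N}{1+a\omega},\qquad N=1+2a\omega-r^2\omega^2-\frac{2m}{r}.$$

Circular geodesics make $N$ stationary in $r$, so $\omega^2=(m-rm')/r^3$. Use $\omega$ to label them, and define

$$\ell=r^2\omega,\qquad h=-\frac{d\ell}{d\omega},\qquad X=\frac{\ell-a}{\sqrt N}.$$

Stationarity gives $dN/d\omega=-2(\ell-a)$. The specific angular momentum is $L=-dz/d\Omega=a\sqrt N+(1+a\omega)X$, and the specific energy obeys $E-\Omega L=z$. Hence

$$z\,dL=\sqrt N\,dX=-(h-X^2)\,d\omega .$$

On the disk, $X$ therefore decreases inward. The innermost stable circular orbit (ISCO) is at $h=X^2$. The dimensionless Page–Thorne flux $F=-(d\Omega/dr)J/(rz^2)$ satisfies

$$z^4F=\frac{2\omega^2NJ}{(1+a\omega)^4(\ell+\omega h)},\qquad J=\int_\omega^{\omega_{\rm in}}(h-X^2)\,d\omega .\tag{2}$$

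I call a BH *admissible* if the following conditions hold.

- At large $r$, $m=1+O(r^{-1})$ and $m'=O(r^{-2})$.
- On the disk, $\omega$ increases inward and $\ell>a$. The disk ends at an ISCO, or at an extremal horizon where $N=\ell-a=0$.
- On the disk, $h-\frac13\omega^{-4/3}$ is bounded, nonnegative and nondecreasing in $\omega$.

The last quantity vanishes for Kerr. All BHs of Eq. (1) are shown below to be admissible.

**2. Two spectral measures.** The photon spectrum is

$$\mathcal N(\varepsilon)\propto\varepsilon^2\int\frac{\Upsilon\,dS}{\exp[\varepsilon/(T_0wF^{1/4})]-1}.$$

Here $dS$ is the area element of the image, $w$ is the redshift factor and $\Upsilon$ is the angular emission law. The temperature scale $T_0$ does not depend on $a$ or on the deformation.

Integrating $h$ in Eq. (2) gives $J=\ell-C+\int_0^\omega X^2d\omega$ for a constant $C$. Thus

$$F=\tfrac32r^{-3}\left[1-Cr^{-1/2}+O(r^{-1})\right].$$

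The $O(r^{-1/2})$ corrections to $w$ and $\Upsilon$ are proportional to the line-of-sight velocity and average to zero around each ring. Gravitational redshift and light bending enter at $O(r^{-1})$.

Put $T_1=(3/2)^{1/4}T_0$ and integrate over $y=\varepsilon r^{3/4}/T_1$. The leading term contains $\int y^{5/3}(e^y-1)^{-1}dy$, and the first correction contains $\frac14C\int y^2\partial_y(e^y-1)^{-1}dy$. At every inclination below $90^\circ$,

$$\mathcal N=\mathcal N_0\,\varepsilon^{-2/3}\left[1-\frac{\zeta(2)\,C}{2\Gamma(8/3)\zeta(8/3)}\left(\frac{\varepsilon}{T_1}\right)^{2/3}+O(\varepsilon^{4/3})\right],\tag{3}$$

where $\mathcal N_0$ is independent of $a$ and of the deformation. Any bounded part of the image contributes only at relative order $\varepsilon^{5/3}$.

The Wien tail is set by the highest observed temperature [13]. For an observer on the axis, $w=z$, so

$$\ln\mathcal N\sim-\frac{\varepsilon}{T_0\Theta^{1/4}},\qquad \Theta=\max_r z^4F .$$

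Denote Kerr values by a subscript K. Compatibility with $\tilde a$ implies

$$C\le C_K(\tilde a)\quad\text{(any inclination)},\qquad \Theta\ge\Theta_K(\tilde a)\quad\text{(on axis)}.\tag{4}$$

**3. Reduction to one function.** If the disk ends at an ISCO, continue $\sqrt N$ linearly in $\omega$ until it vanishes at some $\omega_e$. Define $\ell$, $h$ and $X$ on the added interval through the derivatives of $N$. There $h=X^2$ is constant. So $J$ is unchanged, and $h-\frac13\omega^{-4/3}$ stays continuous and nondecreasing. If the disk ends at an extremal horizon, set $\omega_e=\omega_{\rm in}$. In both cases $N=\ell-a=0$ at $\omega_e$.

Define

$$x=u^3=\frac{\omega}{\omega_e},\qquad f=\omega_e^{4/3}h-\tfrac13x^{-4/3},\qquad A=2\int_0^1xf\,dx,\qquad B=\int_0^1f\,dx .$$

Since $f$ is nonnegative and nondecreasing, $0\le f(0)\le B\le A$. Integration from $x=1$ gives

$$\begin{aligned}
\sigma&\equiv\omega_e^{1/3}(\ell-a)=\sigma_0+\int_x^1f\,ds, &\sigma_0&=u^{-1}-1,\\
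\hat N&\equiv\omega_e^{-2/3}N=N_0+2\int_x^1(s-x)f\,ds, &N_0&=(1-u)^2(1+2u),\\
\hat J&\equiv\omega_e^{1/3}J=\sigma-\int_x^1\frac{\sigma^2}{\hat N}\,ds .
\end{aligned}$$

As $\omega\to0$, we have $N\to1$ and $\ell-\omega^{-1/3}\to0$. These limits fix

$$\omega_e^{-2/3}=1+A,\qquad a=(1-B)\sqrt{1+A}\ge(1-A)\sqrt{1+A}.\tag{5}$$

Monotonicity of $f$ also gives $\ell+\omega h\ge\frac43\omega^{-1/3}$. Therefore

$$C=\sqrt{1+A}\,\lim_{x\to0}(u^{-1}-\hat J),\qquad z^4F\le\frac{3u^7\hat N\hat J}{2Q^4},\qquad Q=1+x+A-xB .\tag{6}$$

Extremal Kerr corresponds to $f=0$. It has $C=C_1=1+\frac32\ln3=2.64792$, and $\hat J$ equals

$$J_0=\frac1u-1-\frac32\ln\frac{3}{1+2u}=\int_u^1\frac{(1-s)(1+3s)}{s^2(1+2s)}\,ds .$$

**4. A linear bound on $\hat J$.** Put

$$P=1+u+u^2,\qquad \nu=\frac{N_0}{(1-x)^2}=\frac{1+2u}{P^2},\qquad q=-\frac12\frac{d\ln\nu}{dx}=\frac{1+u}{u(1+2u)P}.$$

The function $q$ is positive and decreasing, and $\sigma_0/N_0=(1-x)^{-1}+q$. For $0<\theta\le1$, let $p=(1-x)^{-1}+\theta q$. Insert the inequality $\sigma^2/\hat N\ge2p\sigma-p^2\hat N$ in $\hat J$ and exchange the order of integration:

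$$\hat J\le J_0+(1-\theta)^2\int_x^1q^2N_0\,ds+\int_x^1k(x,s)f(s)\,ds,\tag{7}$$

$$k(x,s)=1-2\int_x^s\left[p(x')-(s-x')\,p(x')^2\right]dx' .$$

The kernel is convex in $s$, because $\partial_s^2k=2(p^2-p')>0$. It also satisfies $k(x,x)=1$ and

$$\int_x^1k\,ds=\theta^2J_1,\qquad k(x,1)=-1+2\int_x^1\left[\theta q+\theta^2(1-s)q^2\right]ds .$$

In the first relation,

$$J_1=3\int_u^1\frac{(1-s^2)^2}{(1+2s)^2}\,ds=\frac3{32}\left[\frac{S^3}{3}-2S^2-2S+12\ln S-\frac9S\right]_{S=1+2u}^{S=3}.$$

*Lemma.* Let $K$ be convex on $[x,1]$, with $K(1)\le0$ and $\int_x^1K\le0$. Then $\int_x^1Kf\le0$ for every nonnegative nondecreasing $f$.

*Proof.* The set $\{K\le0\}$ is an interval ending at 1, so $\int_s^1K\le0$ for every $s$. The function $f$ is a positive superposition of indicator functions of such intervals. ∎

**5. The bound on $C$.** Set $x=0$. The identity $\sigma_0^2/N_0-q^2N_0=-[N_0/(1-x)]'$ and the formulas above give

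$$R_0\equiv\int_0^1q^2N_0\,dx=C_1-2=0.647918,\qquad R_1\equiv J_1(0)=\tfrac98\ln3-\tfrac12=0.735939,$$

$$k(0,1)=-1+\theta\ln3+\theta^2\left(1+\tfrac12\ln3\right).$$

Let $\mu=\max\{\theta^2R_1,\,k(0,1)/2\}$. The Lemma, applied to $k-2\mu s$ and $f-f(0)$, yields

$$\int_0^1kf\,ds\le\theta^2R_1f(0)+\mu\,[A-f(0)] .$$

Choose $\theta=R_0/(R_0+R_1A)$. Equations (6) and (7) then give

$$C\ge\Phi(A)-b\sqrt{1+A}\,[A-f(0)],\qquad \Phi(A)=\sqrt{1+A}\left(2+\frac{R_0^2}{R_0+R_1A}\right),$$

$$b=\max\left\{0,\,-\tfrac12+\tfrac{\theta}{2}\ln3+\left(1-\tfrac78\ln3\right)\theta^2\right\}.$$

We have $b<0.089$ always, and $b=0$ for $A\ge0.15$. Since $R_1>R_0$, differentiation gives $\Phi'(A)\ge\Phi'(0)/\sqrt{1+A}$, with $\Phi'(0)=1-\frac38\ln3=0.5880$. Thus $\Phi(A)-0.089\sqrt{1+A}\,[A-c]$ increases with $A$ on $[0,0.15]$ for any constant $c\ge0$. This proves the first result.

**Theorem 1.** *Every admissible BH satisfies $C\ge\Phi(f(0))\ge C_1$, and*

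$$C\ge\begin{cases}\Phi(A)-0.089A\sqrt{1+A},&A<0.15,\\ \Phi(A),&A\ge0.15.\end{cases}\tag{8}$$

*The right side of Eq. (8) increases with $A$.*

**6. The bound on $\Theta$.** Introduce the comparison profile

$$\vartheta_A(u)=\frac{3u^7(1-x)^2(\nu+A)\,J_0\,(1+0.18A)}{2\,[1+x+A(1-x)]^4},\qquad H(A)=\max_u\vartheta_A(u).\tag{9}$$

The function $\vartheta_0$ is $z^4F$ for extremal Kerr.

For $A\le1/14$, $\ln\vartheta_A$ is concave in $\ln u$. To see this, write $J_0$ and $(1-x)^2(\nu+A)$ as integrals over $\ln u<\ln s<0$. The integrands are

$$\frac{(1-s)(1+3s)}{s(1+2s)}\qquad\text{and}\qquad 6s^2(1-s)\left[1+A(s+s^2+s^3)\right].$$

Both are log-concave in $\ln s$, and tail integrals of log-concave functions are log-concave [14]. The denominator of Eq. (9) is log-convex. In particular, $\vartheta_0$ has a single maximum,

$$\Theta_1=1.4897\times10^{-3}\quad\text{at}\quad u_*=0.5397 .$$

**Theorem 2.** *The function $H$ is decreasing, and every admissible BH satisfies*

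$$\Theta\le\max\left\{H(A),\,\frac{0.86\,\Theta_1}{1+A}\right\}\le\Theta_1\frac{1+0.18A}{1+A}.\tag{10}$$

*Proof.* (a) *The comparison profile.* The function $\mathcal J=uJ_0/(1-u)^2$ decreases. Indeed, $J_0$ and $(1-u)^2/u$ both vanish at $u=1$, and the ratio of their derivatives, $(1+3u)/(1+3u+2u^2)$, decreases. With $Y=(1+A)(1-x)/(2x)$,

$$\frac{\vartheta_A}{1+0.18A}=\frac32\left(\frac{Y}{1+Y}\right)^4\frac{u^6\mathcal J}{P^2}\,\frac{\nu+A}{(1+A)^4}.$$

Vary $A$ at fixed $Y$, so that $d\ln u=\frac13(1-x)\,d\ln(1+A)$. Since $\mathcal J$ and $\nu\le1$ decrease with $u$,

$$\frac{d\ln[\vartheta_A/(1+0.18A)]}{d\ln(1+A)}\le-4+\frac1\nu+\frac{1-x}{3}\left(6-\frac{2u(1+2u)}{P}\right)=-1-\frac{u(1-u)^2(2+u)}{3(1+2u)} .$$

Hence $H(A)(1+A)/(1+0.18A)$ is nonincreasing. This shows that $H$ decreases and proves the second inequality in Eq. (10).

(b) *A general ring.* Take $\theta=1$ in Eq. (7), and set

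$$n=\frac{\hat N}{N_0}-1,\qquad j=\frac1{J_0}\int_x^1kf\,ds,\qquad d=\frac{1-x}{1+x},\qquad \bar A=\int_x^1\frac{2s-x}{1-x}\,f\,ds .$$

The probability density defining $\bar A$ has tail $(1-s)(1+s-x)/(1-x)\ge1-s^2$, so $\bar A\ge A$. Also $\int_0^x(2s-x)f\,ds\ge0$, so $Q\ge(1+x)(1+d\bar A)$. Equation (6) becomes

$$z^4F\le\vartheta_0(u)\,\frac{(1+n)(1+j)}{(1+d\bar A)^4}.\tag{11}$$

The endpoint value of the kernel is the decreasing function

$$k_1\equiv k(x,1)=-1+\frac32\ln\frac3{1+2u}+\frac{1-u}{1+2u}.$$

(c) *Rings with $u\le0.45$.* Here $d>0.83$, $n\le(1-x)A/N_0\le1.6A$ and $\vartheta_0<0.82\,\Theta_1$.

By convexity, $k\le(1-\upsilon)+k_1\upsilon$, where $\upsilon=(s-x)/(1-x)\le s$. Both $\int_x^1\upsilon f$ and $\int_x^1(1-\upsilon)f$ are at most $A/2$, the latter by Chebyshev's integral inequality. Thus

$$j\le\frac{A\,[1+\max(k_1,0)]}{2J_0}.$$

The functions $2J_0-1$ and $2J_0-1-k_1$ decrease on this range and are positive at $u=0.45$. So $j\le A$. Finally,

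$$(1+1.6A)(1+A)^2\le(1+1.2A)^3<1.04\,(1+0.83A)^4 .$$

Equation (11) now gives $z^4F<0.86\,\Theta_1/(1+A)$.

(d) *Rings with $u\ge0.45$.* Put $n_0=1/\nu\ge1$ and $j_0=J_1/J_0$. The ratio of the integrands of $J_1$ and $J_0$ is

$$\frac{3s^2(1-s)(1+s)^2}{(1+2s)(1+3s)}.$$

It is log-concave, with maximum $0.1796$ near $s=0.61$. Hence $j_0<0.18$.

For $\tau=0$ and $\tau=1$, consider

$$K(s)=\frac{k}{J_0}+\frac{2\tau(s-x)}{N_0}-(j_0+\tau n_0)\frac{2s-x}{1-x}.$$

This function is convex and has zero integral on $[x,1]$. Moreover,

$$J_0K(1)\le k_1+\frac{x(1-x)J_0}{N_0}-2J_1 .$$

The middle term equals $u^2(1-u)P\mathcal J/(1+2u)$, which is at most $\frac4{27}\mathcal J(0.45)<0.12$. For $0.45\le u\le0.5$ we have $k_1<0$ and $2J_1>0.13$. For $u\ge0.5$ we have $k_1<-0.14$. Thus $K(1)<0$, and the Lemma gives

$$j\le j_0\bar A,\qquad n+j\le(n_0+j_0)\bar A .$$

Since $n_0>j_0$, these imply $(1+n)(1+j)\le(1+n_0\bar A)(1+j_0\bar A)$. Therefore

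$$z^4F\le\vartheta_0(u)\,\frac{(1+n_0\bar A)(1+j_0\bar A)}{(1+d\bar A)^4}\le\vartheta_{\bar A}(u)\le H(\bar A)\le H(A).\tag{12}$$

This completes the proof. ∎

***Results —*** We first check that the theorems apply to the metrics of Eq. (1).

For the Bardeen metric, let $v=g^2/(r^2+g^2)$. Then $|g|^3\omega^2=v^{3/2}(1-3v)$ and $\ell=\omega^{-1/3}(1-v)(1-3v)^{2/3}$. Differentiation gives

$$h-\tfrac13\omega^{-4/3}=\frac{g^2}{3v}\left[1+11v+\frac{40v^2}{1-5v}-(1-3v)^{-2/3}\right]=g^2\left(3+\tfrac{35}{3}v+\dots\right).\tag{13}$$

Every coefficient of this series is positive, because successive coefficients of $(1-3v)^{-2/3}=1+2v+5v^2+\dots$ grow by a factor smaller than 3.

For the Hayward metric, let $v=g_H^3/(r^3+g_H^3)$. Then $g_H^3\omega^2=v(1-3v)$ and $\ell=\omega^{-1/3}[(1-v)(1-3v)]^{2/3}$, and

$$3\omega^{4/3}h=\frac{1+12v+27v^2+216v^3/(1-6v)}{[(1-v)(1-3v)]^{1/3}}=1+\tfrac{40}3v+\dots$$

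The coefficients are again positive. So $h-\frac13\omega^{-4/3}$ is increasing and at least $\frac{40}9g_H^3\omega^{2/3}$.

It remains to locate the disk. In both metrics, $\ell^2$ increases outward wherever it is positive. At the horizon, $\ell^2-a^2=r\Delta'/2\ge0$. Hence $\ell>|a|$ outside the horizon. Also $N=[\Delta-(\ell-a)^2]/r^2\le0$ at the horizon.

The function $\omega(r)$ has one maximum, at $v=1/5$ or $v=1/6$ respectively, and inside that radius $N$ increases inward. Moving inward, $N$ must therefore vanish no later than $\omega$ peaks. At this zero $X$ diverges, unless the zero is an extremal horizon. Since $X$ decreases inward on the disk, the disk ends either at an ISCO or at an extremal horizon, where $h=\lim X^2$ is finite. All Bardeen and Hayward BHs are thus admissible, whatever their spin and charge.

Put $\beta=g^2/(1+A)^2$. Equation (13) gives $f(0)=3\beta$, and $f\ge3\beta+\frac{35}3\beta^2x^{4/3}$ on the disk. On the added interval, $f'=\frac49x^{-7/3}$, so this inequality persists if $35\beta^2\le1$. That condition holds when $A\le1/2$, since $3\beta\le A$. The same argument for the Hayward metric gives $f\ge\frac{40}9\min\{g_H^3/(1+A)^3,\,0.15\}\,x^{2/3}$. Integrating, for $A<1/2$ we obtain

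$$3\beta+7\beta^2\le A\quad\text{(Bardeen)},\qquad g_H^3\le0.3A(1+A)^3\quad\text{(Hayward)}.\tag{14}$$

The Kerr values in Eq. (4) follow from the closed form of Page and Thorne [12]. Let $\xi=\sqrt r$, let $\xi_i$ be the roots of $\xi^3-3\xi+2\tilde a$, and let $\xi_0$ be the largest real root of $\xi^4-6\xi^2+8\tilde a\xi-3\tilde a^2$. Then $C_K=\Psi(\xi_0)$ and $J=\Psi(\xi)-C_K$, where

$$\Psi(\xi)=\xi-\tfrac32\tilde a\ln\xi-\tfrac12\sum_{i=1}^3(\xi_i-\tilde a)\ln(\xi-\xi_i).\tag{15}$$

**The low-energy constraint.** In each row of the table, the right side of Eq. (8) exceeds $C_K$ at the listed value of $A$. That value is therefore an upper limit on $A$, and the spin limit follows from Eq. (5).

| $\tilde a$ | $C_K$ | $A<$ | Eq. (8) at that $A$ | $a_*>$ | $\lvert g_*\rvert<$ | $\lvert g_*\rvert$ limit of Ref. [3] |
|---|---|---|---|---|---|---|
| 0.95 | 2.84790 | 0.327 | 2.8481 | 0.77 | 0.40 | 0.41 |
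| 0.983 | 2.74535 | 0.162 | 2.7458 | 0.90 | 0.26 | 0.28 |
| 0.9985 | 2.66663 | 0.038 | 2.6670 | 0.98 | 0.11 | – |
| 0.9995 | 2.65674 | 0.018 | 2.6569 | 0.99 | 0.08 | – |

In the first two rows, the charge limit comes from Eq. (14). In the last two, it comes from $\Phi(f(0))\le C_K$. This gives $f(0)<0.032$ and $f(0)<0.016$, respectively, and $3g^2=f(0)(1+A)^2$. The last row applies if the fit of Ref. [9] is adopted.

For the $3\sigma$ measurement $\tilde a>0.9985$, at any inclination, we find

$$\boxed{a_*>0.98,\qquad |g_*|<0.11 .}\tag{16}$$

The spin limit holds for every admissible mass function. For the Hayward metric, Eq. (14) gives $g_H<0.24$.

**The Wien constraint.** For $\tilde a=0.9985$, the ring $\xi=15/8$ has $\Psi=2.96527$. Equation (2) then gives $\Theta_K>1.406\times10^{-3}$.

Now take $A=0.054$ in Eq. (9). The slope $d\ln\vartheta_A/d\ln u$ is $0.195$ at $u=0.54$ and $-0.067$ at $u=0.55$. At the latter point $\vartheta_A=1.4032\times10^{-3}$, so concavity gives $H(0.054)<1.405\times10^{-3}$. Theorem 2 therefore excludes all $A\ge0.054$. By Eqs. (5) and (14),

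$$\boxed{a_*>0.97,\qquad |g_*|<0.14 ,}\tag{17}$$

and $g_H<0.27$.

**The sharp law.** The two conditions in Eq. (4) can be solved asymptotically.

**Theorem 3.** *Let $\delta=1-\tilde a\to0$. The supremum of $|g_*|$ over Bardeen BHs with $C\le C_K(\tilde a)$ is $[K_C+o(1)]\delta^{1/3}$. The supremum over those with $\Theta\ge\Theta_K(\tilde a)$ is $[K_\Theta+o(1)]\delta^{1/3}$. The constants are*

$$K_C=\left[\frac{2^{1/3}}{3-\frac98\ln3}\right]^{1/2}=0.845,\qquad K_\Theta=\left[\frac{2^{1/3}}{3\gamma J_0(u_*)}\right]^{1/2}=1.105,$$

*where $\gamma=(4d-n_0-j_0)|_{u_*}=1.135$ and $J_0(u_*)=0.3031$.*

*Proof.* In Eq. (15), two roots are $1\pm\sqrt{2\delta/3}+O(\delta)$. For $\xi=1+\eta$ with $\eta$ of order $\delta^{1/3}$,

$$\Psi=C_1+\tfrac23\eta^2+\frac{2\delta}{3\eta}+O(\delta\ln\delta).$$

The ISCO is the minimum of $\Psi$, at $\eta^3\simeq\delta/2$. Hence $C_K=C_1+2^{1/3}\delta^{2/3}+O(\delta\ln\delta)$.

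Near $u_*$, every ingredient of Eq. (2) other than $C_K$ changes only by $O(\delta)$. Thus $\Theta_K\to\Theta_1$, and the proof of Theorem 2 shows that the hottest ring tends to $u_*$. It follows that

$$\frac{\Theta_K}{\Theta_1}=1-\frac{[2^{1/3}+o(1)]\,\delta^{2/3}}{J_0(u_*)} .$$

Either condition in Eq. (4) forces $A\to0$, so $f(0)=[3+o(1)]g^2$. Theorem 1 then gives

$$C-C_1\ge[3\Phi'(0)+o(1)]\,g^2 .$$

Under the condition on $\Theta$, the hottest Bardeen ring has $\bar A\to0$ and $u\to u_*$. The first inequality in Eq. (12), together with $\bar A\ge f(0)$, gives

$$1-\Theta/\Theta_1\ge[3\gamma+o(1)]\,g^2 .$$

These are the two upper bounds.

To see that they are attained, take an extremal Bardeen BH with small $g$. By Eq. (13), $h$ decreases with $\omega$ all the way to the horizon. Therefore

$$N=2\int\frac{\ell-a}{h}\,d\ell\ge\frac{(\ell-a)^2}{h},$$

and the disk reaches the horizon. Then $f=3g^2+O(g^4)$ uniformly.

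For $\theta=1$, the error in Eq. (7) is $\int\hat N(\sigma/\hat N-p)^2dx=O(g^4)$. The other inequalities leading to Eq. (12), with the exact $j_0$, are equalities for constant $f$. Hence $C=C_1+3\Phi'(0)g^2+O(g^4)$, and the ring $u_*$ has $z^4F=\Theta_1[1-3\gamma g^2+O(g^4)]$. Both bounds are attained. ∎

Halving the limit on the charge thus requires reducing $1-\tilde a$ by a factor of eight. The two numerical limits of Ref. [3] follow the cube root closely, with $|g_*|/\delta^{1/3}=1.11$ and $1.09$. Their closeness to $K_\Theta$ is partly accidental, since higher orders matter at those spins.

Equations (16) and (17) are tighter than the limits of Refs. [3] and [5]. At equal Kerr input, the gain over Ref. [3] is small, as the table shows. Most of the numerical gain comes from the newer spin measurement. The theorems convert any such measurement without ray tracing, and they cover the whole parameter plane up to the extremal boundary.

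These limits are statements about model spectra, and I have not refitted any data. The constant $C$ describes an unbounded disk at energies below the band used in the fits. The Wien tail lies closer to that band, but Eq. (17) is derived for an observer on the axis, whereas the binary inclination of Cygnus X-1 is about $27.5^\circ$ [8]. The accretion rate is held fixed, as in Ref. [3]; its correlation with the spin is discussed in Ref. [2]. Finally, the application to Cygnus X-1 is conditional on the Novikov–Thorne interpretation of its spectrum, which Ref. [10] disputes. Theorems 1–3 do not depend on that interpretation.

---

**References**

[1] S. N. Zhang, W. Cui and W. Chen, Astrophys. J. **482**, L155 (1997).

[2] L. Kong, Z. Li and C. Bambi, arXiv:1405.1508; C. Bambi, arXiv:1305.5409.

[3] C. Bambi, *Testing the Bardeen metric with the black hole candidate in Cygnus X-1*, arXiv:1401.4640.

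[4] L. Gou et al., arXiv:1106.3690 and arXiv:1308.4760.

[5] I. Banerjee, V. S. Chawan, B. Mandal, S. K. Sahoo and S. SenGupta, arXiv:2112.05385. Their parameter is $g_*^2$, with limits 0.03 and 0.13.

[6] I. Banerjee, arXiv:2201.00679; S. Jumaniyozov et al., arXiv:2607.12486.

[7] S. Riaz et al., arXiv:2206.03729.

[8] J. C. A. Miller-Jones et al., arXiv:2102.09091; X. Zhao et al., Astrophys. J. **908**, 117 (2021).

[9] J. F. Steiner et al., Astrophys. J. Lett. **969**, L30 (2024), as quoted in the second paper of Ref. [10].

[10] A. A. Zdziarski et al., arXiv:2402.12325 and arXiv:2605.24664.

[11] M. Gürses and F. Gürsey, J. Math. Phys. **16**, 2385 (1975); S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006); C. Bambi and L. Modesto, Phys. Lett. B **721**, 329 (2013).

[12] I. D. Novikov and K. S. Thorne, in *Black Holes*, edited by C. DeWitt and B. DeWitt (Gordon and Breach, 1973); D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

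[13] S. A. Balbus, arXiv:1407.2020; A. Mummery and S. A. Balbus, arXiv:1912.06577.

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
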